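\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main theorem}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\Go}{\mathsf{go}}
\newcommand{\Stop}{\mathsf{stop}}
\newcommand{\Fail}{\mathsf{fail}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ans}{ans}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Prescribed phase transitions and singularity spectra\\ for self-similar measures}
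\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Testud showed that the $L^q$-spectrum of a self-similar measure with overlaps can have an arbitrarily large finite number of non-differentiability points (phase transitions). We show that it can have infinitely many, at prescribed places: every countable set of negative numbers with a largest element is exactly the set of phase transitions of a self-similar measure on the line. More generally, let $\Lambda\subset(1,+\infty)$ be compact and let $f:\Lambda\to[0,1)$ be upper semicontinuous. Using finitely many similitudes, we construct a measure whose set of local dimensions is $\{1\}\cup\Lambda$ and whose singularity spectrum equals $f$ on $\Lambda$, and we compute its $L^q$-spectrum. In particular, the singularity spectrum of a self-similar measure need not be the maximum of finitely many concave functions. This answers a question of Rutar.
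\end{abstract}

\section{Introduction}

We first fix the terminology. Let $m$ be a compactly supported probability measure on $\R$, and write $B(x,\rho)=[x-\rho,x+\rho]$. The \emph{local dimension} of $m$ at $x\in\supp m$ is
\[\lim_{\rho\to0}\frac{\log m(B(x,\rho))}{\log\rho},\]
when the limit exists. The points of local dimension $\alpha$ form the level set $E_\alpha(m)$, and we put $D_m=\{\alpha: E_\alpha(m)\neq\emptyset\}$. Hausdorff and packing dimensions are denoted by $\dim$ and $\Dim$. The map $\alpha\mapsto\dim E_\alpha(m)$ is the \emph{singularity spectrum}. The \emph{$L^q$-spectrum} is the convex function
\begin{equation}\label{deftau}
\tau_m(q)=\limsup_{\rho\to0}\frac{1}{-\log\rho}\,\log\sup\sum_i m(B(x_i,\rho))^q,
\end{equation}
where the supremum runs over the families of disjoint balls centred in $\supp m$. A \emph{phase transition} is a point at which $\tau_m$ has no derivative. The \emph{multifractal formalism} holds at $\alpha$ if $\dim E_\alpha(m)$ equals $\tau_m^*(\alpha)=\inf_q(\alpha q+\tau_m(q))$. One may also define these objects with $\ell$-adic intervals instead of balls, as is done in \cite{T}. We shall treat both definitions.

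A probability measure $\mu$ is \emph{self-similar} if
\[\mu=\sum_i p_i\,\mu\circ S_i^{-1}\]
for a finite family of contracting similitudes $S_i$ and positive weights $p_i$ with sum $1$ \cite{Hu}. Under the open set condition, $\tau_\mu$ is analytic and the formalism holds \cite{AP,CM}. Overlaps change the picture for $q<0$. The threefold convolution of the Cantor measure has an isolated local dimension \cite{HL} and one phase transition \cite{LW}. The Bernoulli convolution associated with the golden ratio also has a phase transition \cite{F}.

Testud \cite{T} considered the similitudes of ratios $\pm1/\ell$ which map $[0,1]$ onto the $\ell$-adic intervals of the first generation. He proved a formula $\tau_\mu=\max(\tau_\nu,\tilde\tau)$, where $\nu$ is the symmetrization of $\mu$ and $\tilde\tau$ is an explicit analytic function attached to a compact set $K$. From it he obtained measures with an arbitrarily large finite number of phase transitions. He also obtained singularity spectra which are the maximum of two concave functions without being concave.

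Later work gave these examples a general setting. Olsen and Snigireva \cite{OS} studied inhomogeneous self-similar measures. Feng and Lau \cite{FL} proved that, under the weak separation condition, the formalism holds for the restriction of $\mu$ to a suitable ball. Hare \cite{Ha} constructed measures for which $D_\mu$ has any finite number of isolated points, or of disjoint intervals. Rutar \cite{R} proved, under the weak separation condition and some technical hypotheses, that $\tau_\mu$ is the maximum of finitely many convex functions and that the singularity spectrum is the maximum of their Legendre transforms.

All these examples and decompositions involve finitely many pieces. Since a self-similar measure has finitely many parameters, one may wonder whether this is a general law.
\begin{enumerate}
\item Is the set of phase transitions always finite?
\item Does $D_\mu$ always have finitely many connected components?
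\item Is the singularity spectrum always the maximum of finitely many concave functions?
\end{enumerate}
The last question is the second one asked in the introduction of \cite{R}. We know of no earlier counterexample to any of the three. Without self-similarity there is much freedom. Batakis and Testud \cite{BT} found Bernoulli products, with weights depending on the generation, whose phase transitions are dense in $(1,+\infty)$. Barral \cite{B} constructed measures with prescribed spectra, and Kucherenko and Quas \cite{KQ} constructed continuous potentials with prescribed pressure function on a half-line. These constructions have infinitely many parameters at their disposal.

We show that finitely many similitudes already give this kind of freedom. The following statement gathers theorems \ref{thtau} and \ref{thlevel}.

\begin{main}
Let $\Lambda\subset(1,+\infty)$ be a non-empty compact set and let $f:\Lambda\to[0,1)$ be upper semicontinuous. There is a self-similar measure $\mu$ on $[0,1]$, absolutely continuous with bounded density, which has the following properties.
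\begin{enumerate}
\item For every $q\in\R$ the upper limit in \eqref{deftau} is a limit, and
\[\tau_\mu(q)=\max\big(1-q,\ \tilde\tau(q)\big),\qquad\text{where}\quad\tilde\tau(q)=\max_{\alpha\in\Lambda}\big(f(\alpha)-\alpha q\big).\]
\item The local dimension exists at every point of $\supp\mu$, and $D_\mu=\{1\}\cup\Lambda$. Moreover $\dim E_1(\mu)=1$, and $\dim E_\alpha(\mu)=\Dim E_\alpha(\mu)=f(\alpha)$ for every $\alpha\in\Lambda$.
\end{enumerate}
\end{main}

The three questions therefore have negative answers. Among self-similar measures we find:
\begin{itemize}
\item sets of local dimensions with infinitely many isolated points, or with uncountably many components;
\item singularity spectra which are strictly convex on an interval;
\item phase transitions on any given countable set of negative numbers with a largest element, for instance on a dense subset of a half-line;
\item $L^q$-spectra which agree on $(-\infty,q_0]$ with that of an arbitrary measure $m$ with support $[0,1]$, provided $\tau_m$ is finite and is not affine on $[q_0,0]$.
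\end{itemize}

Here is the idea. Up to a factor $2$, the density $u$ of $\mu$ satisfies, for certain digits $d$ in a large base $\ell$, an equation
\[u\Big(\frac{d+y}{\ell}\Big)=c\,\big(u(y)+u(y+\beta)\big),\]
where $c$ is small and $c,\beta$ depend on $d$. On the interval of any other digit, $u$ either vanishes or is at least $1/4$. Adding $\beta$ modifies the later digits of $y$, so the second term acts as a test on these digits. The test ends harmlessly if it produces a digit where $u$ vanishes. It fails if it produces a digit where $u\ge1/4$, for then the density stops decreasing. Local dimensions greater than $1$ are thus confined to the set $K$ of points which pass every test. The expansions of finitely many real numbers $\beta$ can hold infinitely many instructions, and this lets us shape $K$. The main difficulty is that the modified points $y+\beta$ are also seen by the measure and are tested in turn. The tests must not disturb one another, and the modified points must not enlarge the spectra.

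Several ingredients come from earlier work. The use of reflections to make the symmetrization of $\mu$ explicit is due to Testud \cite[section 6]{T}, and the point of view of inhomogeneous equations is that of \cite{OS}. Forcing a hierarchical structure, storing one symbol on each of its levels, and producing entropy by duplicating symbols of known frequency are techniques from multidimensional symbolic dynamics \cite{Ro,HM,BS}. Attaching one subsystem to each supporting line of a convex function is the strategy of \cite{KQ}. What we add is a way of imposing such a structure through the overlaps of finitely many similitudes of the line.

Section 2 shows that certain inhomogeneous equations define self-similar measures. Section 3 is combinatorial and describes the tests. The measure is defined and estimated in section 4. Its $L^q$-spectrum is computed in section 5 and its level sets in section 6. The examples listed above are given in section 7.

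\section{Reflected similitudes}

Put $T(x)=1-x$. If a measure and its image under $T$ add up to a multiple of Lebesgue measure, then any non-negative step function can be built from small copies of the measure. The next proposition exploits this. Step functions are understood to have finitely many steps.

\begin{proposition}\label{reflect}
Let $(S_i)$ be a finite family of similitudes with $J_i=S_i([0,1])\subset[0,1/2)$. Let $c_i>0$, and let $H\ge0$ be a step function on $[0,1/2)$ such that $H+\sum_ic_i\one_{J_i}\le1/2$. Then there is a Borel function $u:\R\to[0,1]$ such that
\begin{equation}\label{equ}
u+u\circ T=\one_{[0,1]}\ \text{ on }\R,\qquad u=H+\sum_ic_i\,u\circ S_i^{-1}\ \text{ on }[0,1/2).
\end{equation}
It satisfies $u\ge1/2$ on $[1/2,1]$, and $2u(x)\,dx$ is a self-similar probability measure.
\end{proposition}

\begin{proof}
The Borel functions $u:\R\to[0,1]$ which satisfy the first identity form a complete space for the uniform distance. Each of them is determined by its restriction to $[0,1/2)$. The right-hand side of the second identity defines a contraction of this space. Let $u$ be its fixed point. We have $u\le1/2$ on $[0,1/2)$, so $u\ge1/2$ on $[1/2,1]$. Also $\int2u=1$.

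Set $H^*=1-H-\sum_ic_i\one_{J_i}\ge0$ on $[0,1/2)$, and extend $H$ and $H^*$ by zero. For $x\in[0,1/2)$, the two identities \eqref{equ} give
\[u(Tx)=1-u(x)=H^*(x)+\sum_ic_i\,u(TS_i^{-1}x).\]
Hence, almost everywhere on $\R$,
\[u=\sum_ic_i\big(u\circ S_i^{-1}+u\circ(TS_iT)^{-1}\big)+H+H^*\circ T.\]
Outside a finite set, $H+H^*\circ T$ is a finite combination, with positive coefficients, of functions $\one_{R([0,1])}$ where $R$ is a contracting similitude. Each of these equals $u\circ R^{-1}+u\circ(RT)^{-1}$. Thus $u=\sum_kw_k\,u\circ U_k^{-1}$ almost everywhere, for finitely many contracting similitudes $U_k$ and numbers $w_k>0$. The measure $\mu=2u\,dx$ then satisfies $\mu=\sum_kw_k|U_k'|\,\mu\circ U_k^{-1}$. Comparing total masses shows that the weights $w_k|U_k'|$ have sum $1$.
\end{proof}

\section{Admissible words}

Let $\N=\{0,1,\dots\}$ and $G=\{0,1,2,3\}^2$. Throughout this section $\Gamma$ is a non-empty closed subset of $G^\N$. Its complement is a countable union of cylinders. Appending factors $G$, we may give these cylinders distinct lengths. We can therefore write
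\[G^\N\setminus\Gamma=\bigcup_{k\ge1}B_k,\qquad B_k=\{\gamma:\ \gamma_i\in W_{k,i}\text{ for }0\le i<k\},\]
where the sets $W_{k,i}\subset G$ may be empty. The compact sets $\Gamma_k=G^\N\setminus\bigcup_{j<k}B_j$ decrease to $\Gamma$.

\paragraph{Integers in base 4.}
We speak of the \emph{figures} of an integer $N\ge1$ in base $4$, and keep the word digit for base $\ell$. Positions are numbered from the right, starting at $0$. Let $v(N)$ be the position of the rightmost non-zero figure and $e(N)$ its value. Let $r(N)\ge0$ be the number of consecutive figures $1$ read leftwards from position $v(N)$, this position included. Set
\[N'=N-e(N)4^{v(N)}.\]
When $N'>0$, put $\omega(N)=2$ if $e(N)+e(N')=4$, and $\omega(N)=1$ otherwise.

If a figure $3$ occurs strictly to the left of position $v(N)$, let $L(N)$ be the integer obtained by erasing everything to the left of the rightmost such $3$. The functions $v,e,r,\omega$ take the same values at $N$ and at $L(N)$. Let $\mathcal L=\{N:L(N)=N\}$. Every $L\in\mathcal L$ satisfies
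\begin{equation}\label{range}
3\cdot4^j<L<4^{j+1}\quad\text{for some }j>v(L).
\end{equation}

\paragraph{Labels and questions.}
A \emph{label} is an element $a=(e,g,\varphi,\psi)$ of
\[A=\{1,2,3\}\times G\times\{0,1,*\}\times\{0,1\}.\]
The coordinate $e$ will carry the hierarchy and $g$ will store a term of a sequence $\gamma$. The flags $\varphi,\psi$ will serve to check that $\gamma\notin B_k$. We say that $a$ \emph{fits} $N$ if, with $v=v(N)$ and $r=r(N)$, the following hold.
\begin{itemize}
\item[(F1)] $\varphi=*$ if and only if $r\le1$.
\item[(F2)] $\psi=1$ if and only if $r\ge1$, $\varphi\ne0$ and $g\in W_{v+r,v}$.
\item[(F3)] If $v=0$, then $\psi=0$.
\end{itemize}

A \emph{question} is a map from $A$ to the ordered set $\{\Go<\Stop<\Fail\}$. Let $\Theta$ be the finite set of all questions. Neither $A$ nor $\Theta$ depends on $\Gamma$. An element $\kappa\in\N^\Theta$ is viewed as a collection of $|\kappa|$ questions, counted with multiplicity. We set $\ans(a,\kappa)=\Fail$ if $|\kappa|>4$. Otherwise $\ans(a,\kappa)$ is the largest of the values $\theta(a)$ for $\theta$ in $\kappa$, with $\ans(a,0)=\Go$. Note that $\ans(a,\kappa)$ is non-decreasing in $\kappa$.

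For $e\in\{1,2,3\}$, let $s^-(e)<s^+(e)$ be the two elements of $\{1,2,3\}\setminus\{4-e\}$. For a label $a=(e,g,\varphi,\psi)$ and an integer $L\ge1$, we define $P(a,L)\in\N^\Theta$ as follows.
\begin{itemize}
\item[(Q1)] If $L=s4^j$ with $j\ge0$ and $s\in\{s^-(e),s^+(e)\}$, then $P(a,L)$ is the single question whose value at $(\hat e,\hat g,\hat\varphi,\hat\psi)$ is
\[\begin{cases}
\Go&\text{if }\hat e=s\text{ and }\hat\varphi\in\{*,\psi\},\\
\Go&\text{if }\hat e\equiv e+s\pmod4,\ \hat g=g\text{ and }s=s^-(e),\\
\Stop&\text{if }\hat e\equiv e+s\pmod4,\ \hat g=g\text{ and }s=s^+(e),\\
\Fail&\text{otherwise.}
\end{cases}\]
\item[(Q2)] If $L\in\mathcal L$, then $P(a,L)$ consists of $\omega(L)$ copies of the question equal to $\Go$ on the labels which fit $L$, and to $\Fail$ on the others.
\end{itemize}
These cases are disjoint by \eqref{range}. For all other $L$ we set $P(a,L)=0$. Thus $|P(a,L)|\le2$.

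\paragraph{Words.}
Consider a finite or infinite word $(a_t,\kappa_t)_{t\ge1}$ with letters in $A\times\N^\Theta$, and write $a_t=(e_t,g_t,\varphi_t,\psi_t)$. Each site $t$ runs a test: it puts the questions $P(a_t,p-t)$ to the sites $p=t+1,t+2,\dots$ for as long as the answer is $\Go$. Formally, we set $V_1=\emptyset$ and
\[V_{p+1}=\{p\}\cup\{t\in V_p:\ \ans(a_p,P(a_t,p-t))=\Go\},\]
and we say that $t$ \emph{reaches} $p$ if $t\in V_p$. For $F\subset V_p$, let
\[\kappa_p^F=\kappa_p+\sum_{t\in F}P(a_t,p-t).\]
The word is \emph{admissible} if, at each of its sites $p$,
\[\ans(a_p,\kappa_p)=\Go\qquad\text{and}\qquad\ans\big(a_p,\kappa_p^{V_p}\big)\neq\Fail.\]
Prefixes of admissible words are admissible. We first show that the questions (Q1) force a hierarchy.

\begin{lemma}\label{skeleton}
Let $w$ be an admissible word of length $n$, where $4^k\le n\le\infty$. There are $z\in\{0,\dots,4^k-1\}$ and $\gamma_0,\dots,\gamma_{k-1}\in G$ such that the following hold whenever $1\le t<p\le n+1$.
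\begin{enumerate}
\item If $j=v(t+z)<k$, then $e_t=e(t+z)$ and $g_t=\gamma_j$. Moreover, $t$ reaches $p$ if and only if $p-t\le s^+(e_t)4^j$.
\item If $v(t+z)\ge k$ and $p-t\le4^k$, then $t$ reaches $p$.
\end{enumerate}
The $\gamma_j$ can be chosen independently of $k$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Assume the statement for $k$, and let $n\ge4^{k+1}$. The sites with $v(t+z)\ge k$ are the $t_i=i4^k-z$, where $i$ runs over at least four consecutive integers. Write $\varepsilon_i=e_{t_i}$. In an admissible word no test receives the answer $\Fail$, so the test of $t$ can end only at a distance of the form $s^+(e_t)4^j$. By (ii), $t_i$ therefore reaches $t_{i+s}$ for $s=s^\pm(\varepsilon_i)$, whenever this site exists.

Consider the two-element sets $C_i=\{i,i-\varepsilon_i\}\subset\Z/4\Z$. We claim that $C_i$ meets $C_{i+s}$ for $s=1,2,3$. If $s=4-\varepsilon_i$, both contain $i+s$. Otherwise (Q1) gives either $\varepsilon_{i+s}=s$, and both contain $i$, or $\varepsilon_{i+s}\equiv\varepsilon_i+s$, and both contain $i-\varepsilon_i$.

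Two-element sets which meet pairwise either have a common point or are the sides of a triangle. Four consecutive sets $C_i$ cover $\Z/4\Z$, so they have a common point. Three consecutive sets are not all equal, so they have at most one common point. It follows that a single $\zeta\in\Z/4\Z$ belongs to all the $C_i$. In other words,
\[\varepsilon_i\equiv i-\zeta\pmod4\qquad\text{whenever }i\not\equiv\zeta.\]
Replace $z$ by the residue of $z-\zeta4^k$ modulo $4^{k+1}$. This does not affect (i) for $j<k$. Now $v(t_i+z)=k$ exactly when $i\not\equiv\zeta$, and in that case $\varepsilon_i=e(t_i+z)$.

Suppose that $i\not\equiv\zeta$. The indices $i+s$, for $s=s^\pm(\varepsilon_i)$, are the next two which are not congruent to $\zeta$, and $\varepsilon_{i+s}\equiv\varepsilon_i+s\not\equiv s$. By (Q1), the corresponding sites carry the same $g$ as $t_i$, and the test of $t_i$ stops at the second one, as far as these sites exist. So $g_{t_i}$ takes a single value $\gamma_k$ for $i\not\equiv\zeta$, and (i) holds for $j=k$.

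If $i\equiv\zeta$, then $\varepsilon_{i+s}=s$ for $s=1,2,3$. The test of $t_i$ does not stop at distance $s^+(\varepsilon_i)4^k$, which gives (ii) for $k+1$.
\end{proof}

We say that an admissible word has \emph{$k$-type} $\gamma\in G^\N$ if (i) and (ii) hold with some $z$ and with the first $k$ terms of $\gamma$.

For $\gamma\in G^\N$ and $N\ge1$, we define a model label
\[a_\gamma(N)=\big(e(N),\gamma_v,\varphi_\gamma(N),\psi_\gamma(N)\big),\qquad\text{where } v=v(N),\ r=r(N).\]
Here $\psi_\gamma(N)=1$ if and only if $r\ge1$ and $\gamma_i\in W_{v+r,i}$ for all $v\le i<v+r$. We put $\varphi_\gamma(N)=*$ if $r\le1$, and $\varphi_\gamma(N)=\psi_\gamma(N')$ if $r\ge2$. When $r\ge2$ we have $v(N')=v+1$ and $r(N')=r-1$. Hence $a_\gamma(N)$ always satisfies (F1) and (F2). When $v=0$ and $r\ge1$, it satisfies (F3) if and only if $\gamma\notin B_r$. In the other cases (F3) is automatic.

\begin{proposition}\label{words}
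Put $\eta_k=(3/4)^k(1+k/3)$.
\begin{enumerate}
\item For every $\gamma\in\Gamma$, the word $(a_\gamma(t),0)_{t\ge1}$ is admissible.
\item Let $w$ be an admissible word of finite length $n\ge2\cdot4^k$ and of $k$-type $\gamma$, with shift $z$. Then $\gamma\in\Gamma_k$. Moreover $(a_t,\kappa_t)=(a_\gamma(t+z),0)$ for all $t$ outside a set of at most $\eta_kn+2\cdot4^k$ sites, and this set depends only on $n$, $k$ and $z$.
\item Every admissible word of finite length $n\ge1$ satisfies $2^{\#V_{n+1}}\le16n^2$.
\end{enumerate}
\end{proposition}

\begin{remark}
The multiplicities $\omega$ are chosen so that almost every site receives exactly four questions. No room is then left for $\kappa_t$. This is why the points modified by the tests will not contribute to the spectra.
\end{remark}

\begin{proof}[Proof of proposition \ref{words}]
(i) Let $v(t)=j$ and $s=s^\pm(e(t))$. For $i<j$, the integer $p=t+s4^i$ satisfies $v(p)=i$, $e(p)=s$ and $p'=t$, so it answers $\Go$ to $t$. The integer $p=t+s4^j$ satisfies $v(p)=j$ and $e(p)\equiv e(t)+s$, so it answers $\Go$ for $s=s^-$ and $\Stop$ for $s=s^+$. If $L\in\mathcal L$ and $L\le3\cdot4^j$, then $L<4^j$ by \eqref{range}. In this case $L(t+L)=L$, and $a_\gamma(t+L)$ fits $L$ because $\gamma\in\Gamma$. So the test of $t$ stops at distance $s^+4^j$ and never receives the answer $\Fail$.

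It remains to count the questions received by a site $p$. By the above, those of kind (Q2) can come only from $p-L(p)$, and there are then $\omega(p)$ of them. Those of kind (Q1) can come only from the three sites $p-s4^{v(p)}$, $s=1,2,3$. The value $s=e(p)$ gives the site $p'$, which asks nothing of $p$ when $\omega(p)=2$. The total is at most $4$.

(ii) Call a site $t$ \emph{regular} if $L(t+z)$ is defined and is smaller than $\min(t,4^k)$. This is so if $t>4^k$ and the last $k$ figures of $t+z$ include at least two $3$'s. The latter condition excludes $3^k+k3^{k-1}=\eta_k4^k$ residues modulo $4^k$. Hence at most $\eta_kn+2\cdot4^k$ sites are not regular.

Let $t$ be regular, and put $N=t+z$, $L=L(N)$ and $i=v(N)$. Let $j$ be given by \eqref{range}, so that $i<j<k$. The following sites are at least $t-L\ge1$, and they reach $t$ by lemma \ref{skeleton}.
\begin{itemize}
\item The site $t-L$, because $v(N-L)\ge j+1$. It asks $\omega(N)$ questions, which force $a_t$ to fit $N$.
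\item The two sites $t-s4^i$ with $s\in\{1,2,3\}\setminus\{e(N)\}$. Indeed $v(N-s4^i)=i$, and the figure $e=e(N-s4^i)$ satisfies $e+s\equiv e(N)\not\equiv0$, so $s$ is one of $s^\pm(e)$. Each asks one question.
\item The site $t'=t-e(N)4^i$, because $i<v(N')\le j$. Since $e_{t'}=e(N')$, it asks $2-\omega(N)$ questions.
\end{itemize}
These sites ask four questions in all. Therefore $\kappa_t=0$.

We prove that $a_t=a_\gamma(N)$ by induction on $r(N)$. The first two coordinates are given by lemma \ref{skeleton}. If $r(N)\le1$, the last two are determined by (F1) and (F2). If $r(N)\ge2$, then $L(N')=L-4^i$, so $t'$ is regular, and $r(N')=r(N)-1$. Since $e_{t'}=e_t=1$ and $\varphi_t\ne*$, the question put by $t'$ forces $\varphi_t=\psi_{t'}=\psi_\gamma(N')$. Then (F2) determines $\psi_t$.

Finally, let $1\le r<k$. Choose $t\in(4^k,2\cdot4^k]$ such that the expansion of $t+z$ ends with a $3$ followed by $r$ figures $1$. This site is regular, so $a_\gamma(t+z)$ satisfies (F3). This means that $\gamma\notin B_r$.

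(iii) Apply lemma \ref{skeleton} with $4^k\le n<4^{k+1}$. For each $j<k$, at most three sites with $v(t+z)=j$ reach $n+1$. At most four sites satisfy $v(t+z)\ge k$. So $\#V_{n+1}\le3k+4$.
\end{proof}

\section{The measure $\mu$}

From now on, $\Lambda$ and $f$ are as in the main theorem. The set
\[\Omega=\{(\alpha,h):\ \alpha\in\Lambda,\ 0\le h\le f(\alpha)\}\]
is compact, $\max f<1$, and $\tilde\tau(q)=\max_{(\alpha,h)\in\Omega}(h-\alpha q)$. Let $\alpha_-=\min\Lambda$ and $\alpha_+=\max\Lambda$. Put
\[Q=2\cdot7^{\#\Theta},\qquad\ell=4Q\,(\#A)\,M^3+1,\]
where the integer $M\ge2$ is so large that $3\log_\ell M\ge\max f$ and $\ell^{1-\alpha_-}\le1/8$. For $g=(\xi,\xi')\in G$ and $\gamma\in G^\N$, set
\[\alpha(g)=\alpha_-+\frac{\xi}{3}(\alpha_+-\alpha_-),\qquad h(g)=\xi'\log_\ell M,\]
\[\bar\alpha(\gamma)=\sum_{j\ge0}\frac3{4^{j+1}}\,\alpha(\gamma_j),\qquad\bar h(\gamma)=\sum_{j\ge0}\frac3{4^{j+1}}\,h(\gamma_j).\]
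Expansion in base $4$ shows that the continuous map $(\bar\alpha,\bar h)$ sends $G^\N$ onto the rectangle $[\alpha_-,\alpha_+]\times[0,3\log_\ell M]$, which contains $\Omega$. We apply section 3 to
\[\Gamma=\{\gamma:\ (\bar\alpha(\gamma),\bar h(\gamma))\in\Omega\}.\]

\paragraph{Digits.}
Enumerate $\Theta$ as $\theta_0,\theta_1,\dots$ and put $\chi(\kappa)=2\sum_j\kappa(\theta_j)7^j$. The map $\chi$ is additive, it is injective on $\{|\kappa|\le6\}$, and $\chi(\kappa)\le|\kappa|Q/7$.

Consider the pairs $(a,i)$, where $a=(e,g,\varphi,\psi)\in A$ and $1\le i\le\ell^{h(g)}$. Note that $\ell^{h(g)}$ is an integer and is at most $M^3$. To these pairs we assign distinct multiples $b(a,i)$ of $Q$ in $[Q,(\ell-1)/4]$. For $|\kappa|\le6$, let
\[[a,\kappa,i]=b(a,i)+\chi(\kappa).\]
These codes are distinct even integers in $[2,\ell/2-2]$. The digit $[a,\kappa,i]$ is called \emph{live} if $\ans(a,\kappa)=\Go$, and \emph{void} if $\ans(a,\kappa)=\Stop$. Every other digit in $\{0,\dots,\ell-1\}$ is called \emph{solid}. In particular $0$, $\ell-1$ and all odd digits are solid.

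We write $\sigma(x)=\ell x\bmod1$. The digits of $x\in[0,1)$ are $x_p=\lfloor\ell\sigma^{p-1}(x)\rfloor$, and $x|n=x_1\cdots x_n$. The half-open interval of points whose expansion starts with $w$ is denoted by $I_w$. A word of digits is admissible if its digits $[a_t,\kappa_t,i_t]$ are all live and the word $(a_t,\kappa_t)$ is admissible. Let $\W_n$ be the set of admissible words of $n$ digits; $\W_0$ consists of the empty word. Define
\[K=\bigcap_n\bigcup_{w\in\W_n}I_w=\bigcap_n\bigcup_{w\in\W_n}\overline{I_w}.\]
The two sets agree because $\overline{I_{wd}}\subset I_w$ when $d$ is live.

\paragraph{Similitudes.}
For $a=(e,g,\varphi,\psi)$, put
\[c_a=\ell^{1-\alpha(g)}\le\frac18,\qquad\beta_a=\sum_{L\ge1}\chi(P(a,L))\,\ell^{-L}\in(0,1).\]
To each live digit $d=[a,\kappa,i]$ we attach the two maps
\[S_d(y)=\frac{d+y}{\ell},\qquad\tilde S_d(y)=\frac{d+y-\beta_a}{\ell},\]
both with coefficient $c_a$. On $[0,1/2)$, let $H$ equal $1/4$ at the points whose first digit is solid, and $0$ elsewhere. The images of $[0,1]$ under $S_d$ and $\tilde S_d$ lie in $((d-1)/\ell,(d+1)/\ell]$. These intervals are disjoint for distinct even $d$, so proposition \ref{reflect} applies. It provides a function $u$ and the self-similar measure
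\begin{equation}\label{mu}
\mu=2u(x)\,dx.
\end{equation}
For $y\in[0,1)$ we have
\begin{equation}\label{rec}
u\Big(\frac{d+y}{\ell}\Big)\ \begin{cases}
=c_a\big(u(y)+u(y+\beta_a)\big)&\text{if }d=[a,\kappa,i]\text{ is live},\\
=0&\text{if }d\text{ is void},\\
\ge1/4&\text{if }d\text{ is solid}.
\end{cases}
\end{equation}
Moreover, for a live digit $d=[a,\kappa,i]$,
\begin{equation}\label{copy}
u\circ S_d\ge c_au\quad\text{and}\quad u\circ\tilde S_d\ge c_au\qquad\text{on }\R.
\end{equation}
For $w\in\W_n$ with labels $a_1,\dots,a_n$, let $c(w)=c_{a_1}\cdots c_{a_n}$.

\begin{proposition}\label{mass}
The function $u$ has the following properties.
\begin{enumerate}
\item If $w\in\W_n$, then $u\ge c(w)/4$ on $I_{w0}$ and on $I_{w(\ell-1)}$.
\item If $x\in K$ and $n\ge1$, then $u\le16n^2c(x|n)$ on $I_{x|n+1}$.
\item Let $x\in[0,1)\setminus K$ satisfy $u(x)>0$, and let $w\in\W_n$ be its longest admissible prefix. Then $x$ belongs to an interval $J$ on which $u\ge c(w)/4$. This interval has the form
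\[J=\big[j\ell^{-p},(j+1)\ell^{-p}\big)-\sum_{t\in F}\ell^{-t}\beta_{a_t},\qquad j\in\Z,\quad1\le p\le n+1,\quad F\subset V_p.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (i) follows from \eqref{copy}, since $0$ and $\ell-1$ are solid.

For the other two we iterate \eqref{rec}, keeping track of carries. Let $x\in[0,1)$. For $F\subset\{1,\dots,p\}$ such that the digits $x_t$, $t\in F$, are live with labels $a_t$, put
\[y_p^F=\sigma^p(x)+\sum_{t\in F}\sigma^{p-t}(\beta_{a_t}).\]
If $x|p-1$ is admissible, then $V_p$ is defined, and for $F\subset V_p$ we have
\begin{equation}\label{step}
\ell\,y_{p-1}^F=d_p^F+y_p^F,\qquad\text{where}\quad d_p^F=x_p+\sum_{t\in F}\chi(P(a_t,p-t)).
\end{equation}

Say that step $p$ is \emph{clean} if $x|p$ is admissible and $y_p^{V_p}<1$. In this case, every $F\subset V_p$ satisfies $0\le y_p^F<1$ and $d_p^F=[a_p,\kappa_p^F,i_p]$. This digit is live if $F\subset V_{p+1}$, and void otherwise. By \eqref{rec}, $u(y_{p-1}^F)$ equals $c_{a_p}\big(u(y_p^F)+u(y_p^{F\cup\{p\}})\big)$ in the first case and $0$ in the second. So, if steps $1,\dots,n$ are clean,
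\begin{equation}\label{sum}
u(x)=c(x|n)\sum_{F\subset V_{n+1}}u(y_n^F).
\end{equation}
The same computation shows that $x=U_F(y_n^F)$ for each $F\subset V_{n+1}$, where $U_F$ is a composition of $n$ maps. The $t$th map is $\tilde S_d$ if $t\in F$ and $S_d$ otherwise, for some live digit $d$ with label $a_t$. Hence, for some integer $j_F$,
\begin{equation}\label{UF}
U_F(y)=\ell^{-n}(y+j_F)-\sum_{t\in F}\ell^{-t}\beta_{a_t},\qquad\text{and}\qquad u\circ U_F\ge c(x|n)\,u.
\end{equation}

(ii) Let $x\in K$, $p\le n$ and $j\ge1$. Suppose that $t\in V_p$ and $P(a_t,p+j-t)\ne0$. Then $t$ reaches the first site of $[p,p+j]$ for which it has a question. The infinite expansion of $x$ is admissible, so each site receives at most four questions. There are thus at most $4(j+1)$ such $t$, and
\[\sum_{t\in V_p}\sigma^{p-t}(\beta_{a_t})\le\sum_{j\ge1}4(j+1)\frac{2Q}7\,\ell^{-j}\le\frac{4Q}{\ell}\le\frac12.\]
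This sum depends only on $x|p-1$. Every $\hat x\in I_{x|n+1}$ also satisfies $\sigma^p(\hat x)<1/2$, because its digit of rank $p+1$ is live. So steps $1,\dots,n$ are clean for $\hat x$. We conclude by \eqref{sum}, the bound $u\le1$ and proposition \ref{words}(iii).

(iii) Let $p\le n+1$ be the first step which is not clean. It suffices to find $F\subset V_p$ and a solid digit $d$ such that $y_{p-1}^F\in I_d$. Indeed, we then take $J=U_F(I_d)$ and use \eqref{UF} with $p-1$ in place of $n$, together with $c(x|p-1)\ge c(w)$.

Suppose that there is no such $F$. Taking $F=\emptyset$, we see that $x_p=[a_p,\kappa_p,i_p]$ is live or void. We claim that every $F\subset V_p$ satisfies
\begin{equation}\label{nocarry}
y_p^F<1\qquad\text{and}\qquad\ans(a_p,\kappa_p^F)\ne\Fail.
\end{equation}
This holds for $F=\emptyset$. Let $F$ be obtained by adding one element to a set which satisfies \eqref{nocarry}. Then $|\kappa_p^F|\le6$ and $y_p^F<2$. By \eqref{step}, $y_{p-1}^F$ lies in $I_d$ for the digit
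\[d=[a_p,\kappa_p^F,i_p]+\lfloor y_p^F\rfloor.\]
By assumption $d$ is not solid. So it is even, which gives $y_p^F<1$. Since the codes are distinct, we also get $\ans(a_p,\kappa_p^F)\ne\Fail$. The claim follows by induction.

Now take $F=V_p$ in \eqref{nocarry}. As step $p$ is not clean, we must have $\ans(a_p,\kappa_p)=\Stop$. By monotonicity and \eqref{nocarry}, the first digit of every $y_{p-1}^F$ is void. Then \eqref{sum}, with $p-1$ in place of $n$, gives $u(x)=0$. This is a contradiction.
\end{proof}

The digits of a point $x\in K$ lie in $[2,\ell/2-2]$, so $B(x,\ell^{-n-2})\subset I_{x|n+1}$. Assertions (i) and (ii) therefore give, for $x\in K$ and $n\ge1$,
\begin{equation}\label{balls}
\mu(B(x,\ell^{-n}))\ge c(x|n)\,\ell^{-n-1},\qquad\mu(B(x,\ell^{-n-2}))\le32n^2\,c(x|n)\,\ell^{-n}.
\end{equation}

\section{The function $\tau_\mu$}

We need to count admissible words. Let $\W_{n,k}(\gamma)$ be the set of words in $\W_n$ of $k$-type $\gamma$. It depends only on $\gamma_0,\dots,\gamma_{k-1}$. By lemma \ref{skeleton} and proposition \ref{words}(ii), for $n\ge2\cdot4^k$ the set $\W_n$ is the union of at most $16^k$ sets $\W_{n,k}(\gamma)$, with $\gamma\in\Gamma_k$.

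\begin{lemma}\label{count}
Let $\varepsilon>0$. For every large enough $k$ there is $n_0$ such that, for all $n\ge n_0$, $\gamma\in G^\N$ and $w\in\W_{n,k}(\gamma)$,
\[\#\W_{n,k}(\gamma)\le\ell^{n(\bar h(\gamma)+\varepsilon)}\qquad\text{and}\qquad\ell^{-n(\bar\alpha(\gamma)+\varepsilon)}\le c(w)\ell^{-n}\le\ell^{-n(\bar\alpha(\gamma)-\varepsilon)}.\]
\end{lemma}

\begin{proof}
Whatever $z$ is, the number of sites $t\le n$ with $v(t+z)=j$ is $3n/4^{j+1}+O(1)$. At most $4^{-k}n+1$ sites satisfy $v(t+z)\ge k$. So, uniformly in $\gamma$ and $w\in\W_{n,k}(\gamma)$,
\begin{equation}\label{birk}
\sum_{t\le n}\alpha(g_t)=n\bar\alpha(\gamma)+O(4^{-k}n+k),\qquad\sum_{t\le n}h(g_t)=n\bar h(\gamma)+O(4^{-k}n+k).
\end{equation}
The first sum is $-\log_\ell(c(w)\ell^{-n})$, which gives the second assertion.

There are $4^k$ choices for $z$. Once $z$ is fixed, proposition \ref{words}(ii) leaves only the index $i_t$ free at a non-exceptional site, that is, $\ell^{h(g_t)}$ possible digits. An exceptional site has at most $\ell$ possible digits. Hence $\log_\ell\#\W_{n,k}(\gamma)\le n\bar h(\gamma)+O(\eta_kn+4^k)$. Since $\eta_k\to0$, the first assertion follows.
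\end{proof}

For $\gamma\in\Gamma$, let $K_\gamma$ be the set of points with digits $[a_\gamma(t),0,i_t]$, the indices $i_t$ being arbitrary. By proposition \ref{words}(i), $K_\gamma\subset K$. Here $g_t=\gamma_{v(t)}$, so \eqref{birk} holds for every $k$. Uniformly in $x\in K_\gamma$, we get
\begin{equation}\label{Kg}
\#\{w\in\W_n:\ I_w\cap K_\gamma\ne\emptyset\}=\ell^{n\bar h(\gamma)+o(n)},\qquad c(x|n)\ell^{-n}=\ell^{-n\bar\alpha(\gamma)+o(n)}.
\end{equation}

\begin{theorem}\label{thtau}
Let $\mu$ be the self-similar measure \eqref{mu}. For every $q\in\R$, the upper limit in \eqref{deftau} is a limit, and
\[\tau_\mu(q)=\max\big(1-q,\ \tilde\tau(q)\big),\qquad\text{where}\quad\tilde\tau(q)=\max_{\alpha\in\Lambda}\big(f(\alpha)-\alpha q\big).\]
\end{theorem}

\begin{remarks}
1. The symmetrization $\nu=(\mu+\mu\circ T)/2$ is Lebesgue measure on $[0,1]$, so $\tau_\nu(q)=1-q$. The formula thus has the same shape as that of \cite[theorem 4.2]{T}. There, $\tilde\tau$ is the logarithm of a finite sum of exponentials. Here it is the upper envelope of the lines $q\mapsto h-\alpha q$, where $(\alpha,h)$ runs over an arbitrary non-empty compact set $\Omega_0\subset(1,+\infty)\times[0,1)$. To see this, let $\Lambda$ be the projection of $\Omega_0$ and put $f(\alpha)=\max\{h:(\alpha,h)\in\Omega_0\}$, which is upper semicontinuous.

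2. Unlike the measures of \cite{T}, $\mu$ has gaps in its support, and the similitudes supplied by proposition \ref{reflect} need not all have the same ratio in absolute value. The gaps are what allows a test to stop. We do not know whether the theorem can be achieved with support $[0,1]$.
\end{remarks}

\begin{proof}[Proof of theorem \ref{thtau}]
Write $\Sigma(\rho)$ for the supremum in \eqref{deftau}. The density of $\mu$ lies between $1$ and $2$ on $[1/2,1]$, so $\Sigma(\rho)\ge\rho^{q-1+o(1)}$ for every $q$. The density is at most $2$ everywhere, so the reverse inequality holds for $q\ge0$. Since $\tilde\tau(q)<1-q$ for $q\ge0$, this case is settled. From now on $q<0$.

\emph{Lower bound.} Choose $\gamma\in\Gamma$ with $\bar h(\gamma)-q\bar\alpha(\gamma)=\tilde\tau(q)$, and let $\ell^{-n-3}<\rho\le\ell^{-n-2}$. Pick a point of $K_\gamma$ in each interval $I_w$, $w\in\W_n$, which meets $K_\gamma$. The balls of radius $\rho$ around these points lie in the corresponding intervals, so they are disjoint. Their centres are in $\supp\mu$ by \eqref{balls}. From \eqref{balls} and \eqref{Kg} we obtain $\Sigma(\rho)\ge\ell^{n\tilde\tau(q)+o(n)}$.

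\emph{Upper bound.} Put $Z_n=\sum_{w\in\W_n}(c(w)\ell^{-n})^q$. By lemma \ref{count}, for large $k$ and $n\ge n_0$,
\[\frac1n\log_\ell Z_n\le\frac kn\log_\ell16+\max_{\Gamma_k}(\bar h-q\bar\alpha)+(1+|q|)\varepsilon.\]
The compact sets $\Gamma_k$ decrease to $\Gamma$, so the maximum tends to $\tilde\tau(q)$ as $k\to\infty$. Hence
\begin{equation}\label{Zn}
\limsup_{n\to\infty}\frac1n\log_\ell Z_n\le\tilde\tau(q).
\end{equation}

Let $\ell^{-N}<\rho\le\ell^{1-N}$, and consider disjoint balls of radius $\rho$ centred in $\supp\mu$. Each contains a ball $B(x,\ell^{-N})$ with $x\in[0,1)$ and $u(x)>0$. Let $w\in\W_n$ be the longest admissible prefix of $x|N$. Then
\[\mu(B(x,\ell^{-N}))\ge c(w)\ell^{-N-1}.\]
For $n=N$ this follows from proposition \ref{mass}(i). For $n<N$ it follows from proposition \ref{mass}(iii), because $J$ contains $x$ and has length at least $\ell^{-N}$. The points $x$ are more than $\ell^{-N}$ apart, so a given $w$ occurs at most $\ell^{N-n}$ times. Therefore
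\begin{equation}\label{conv}
\Sigma(\rho)\le\sum_{n=0}^N\sum_{w\in\W_n}\ell^{N-n}\big(c(w)\ell^{-N-1}\big)^q=\ell^{-q}\sum_{n=0}^N\ell^{(N-n)(1-q)}Z_n.
\end{equation}
By \eqref{Zn}, the right-hand side is at most $\ell^{N\max(1-q,\tilde\tau(q))+o(N)}$.
\end{proof}

\section{The level sets $E_\alpha$}

The set $K$ turns out to consist exactly of the points with local dimension different from $1$.

\begin{theorem}\label{thlevel}
The measure \eqref{mu} has a local dimension at every point of its support. Moreover,
\begin{enumerate}
\item $D_\mu=\{1\}\cup\Lambda$, and $E_1(\mu)=\supp\mu\setminus K$ has dimension $1$;
\item $\dim E_\alpha(\mu)=\Dim E_\alpha(\mu)=f(\alpha)$ for every $\alpha\in\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x\in\supp\mu\setminus K$. For some $n$, a neighbourhood of $x$ meets no $I_w$ with $w\in\W_n$. In this neighbourhood, the set $\{u>0\}\cap[0,1)$ is covered by finitely many of the intervals $J$ of proposition \ref{mass}(iii). So $x$ lies in the closure of one of them. Since $u$ is bounded below by a positive constant on that interval, and $u\le1$ everywhere, the local dimension at $x$ is $1$. This applies in particular to every $x\in[1/2,1]$.

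Let $x\in K$. Lemma \ref{skeleton} provides $\gamma\in G^\N$ such that $x|n\in\W_{n,k}(\gamma)$ for all $k$ and all $n\ge4^k$. By proposition \ref{words}(ii), $\gamma\in\bigcap_k\Gamma_k=\Gamma$. By \eqref{balls} and lemma \ref{count}, the local dimension at $x$ exists and equals $\bar\alpha(\gamma)\in\Lambda$.

Fix $\alpha\in\Lambda$. If $x\in E_\alpha(\mu)$, then $x\in K$ and the sequence $\gamma$ above satisfies $\bar\alpha(\gamma)=\alpha$. Hence $\bar h(\gamma)\le f(\alpha)$. By lemma \ref{count}, for a large fixed $k$ and all large $n$, the set $E_\alpha(\mu)$ is covered by $16^k\ell^{n(f(\alpha)+\varepsilon)}$ intervals of length $\ell^{-n}$. So its upper box dimension, and with it its packing dimension, is at most $f(\alpha)$.

Conversely, choose $\gamma\in\Gamma$ with $\bar\alpha(\gamma)=\alpha$ and $\bar h(\gamma)=f(\alpha)$. By \eqref{balls} and \eqref{Kg}, the non-empty set $K_\gamma$ is contained in $E_\alpha(\mu)$. Choosing the indices $i_t$ independently and uniformly defines a probability measure on $K_\gamma$. By \eqref{Kg}, it gives mass at most $\ell^{-nf(\alpha)+o(n)}$ to each $\ell$-adic interval of length $\ell^{-n}$. The mass distribution principle yields $\dim K_\gamma\ge f(\alpha)$.
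\end{proof}

In \cite{T}, the ball $B(x,\rho)$ is replaced by the $\ell$-adic interval of generation $n$ containing $x$, and the sum in \eqref{deftau} runs over the $\ell$-adic intervals of generation $n$ with positive mass. For $q<0$ this definition is sensitive to intervals which barely meet the support \cite{Ri}. A change of origin removes the problem.

\begin{proposition}\label{grid}
Let $\hat\mu$ be the image of $\mu$ under $x\mapsto(x+1/2)/\ell$, which is a self-similar measure on $[0,1]$. Assertions (i) and (ii) of the main theorem hold for $\hat\mu$ with the $\ell$-adic definitions as well.
\end{proposition}

\begin{proof}
Since $\ell$ is odd, the $\ell$-adic intervals of generation $N+1$ pull back to intervals $\Delta$ of length $\ell^{-N}$ with endpoints in $\ell^{-N}(\Z+1/2)$. We claim that, for $N$ large,
\begin{equation}\label{sliver}
\mu(\Delta)\ge\tfrac18\,c(w)\,\ell^{-N-\sqrt N}
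\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $w\in\W_N$ and $\Delta$ meets $I_w$;
\item[(b)] $w\in\W_n$ with $n<N$, and $\Delta$ meets the closure of an interval $J$ attached to $w$ by proposition \ref{mass}(iii).
\end{itemize}
In case (a), $\Delta$ contains $I_{w0}$ or $I_{w(\ell-1)}$, and proposition \ref{mass}(i) applies.

In case (b), the endpoints of $J$ belong to $\ell^{-N}\Z-\lambda$, where
\[\lambda=\sum_{t\in F}\ell^{-t}\beta_{a_t}=\sum_{j\ge1}\lambda_j\ell^{-j},\qquad\lambda_j=\sum_{t\in F,\ t<j}\chi(P(a_t,j-t))\le Q\,\#F.\]
Let $4^k\le\sqrt N<4^{k+1}$. By proposition \ref{words}(iii), $\#F=O(k)$. An integer $L$ with $P(a,L)\ne0$ has at most two figures $3$, so any $4^k$ consecutive integers include $O(k^23^k)$ such $L$. Only $O(k^33^k)$ of the integers $\lambda_{N+1},\dots,\lambda_{N+4^k}$ are therefore non-zero. For $N$ large, independently of $J$, we can thus find $j\in[N,N+\sqrt N]$ with $\lambda_{j+1}=\dots=\lambda_{j+k}=0$, and then
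\[\dist(\ell^j\lambda,\Z)\le Q\,\#F\,\ell^{-k}\le1/4.\]
Multiplication by the odd number $\ell^{j-N}$ maps $\Z+1/2$ into itself. Hence $\dist(\ell^N\lambda,\Z+1/2)\ge\ell^{-\sqrt N}/4$. So each endpoint of $J$ is at distance at least $\ell^{-N-\sqrt N}/4$ from each endpoint of $\Delta$. Both intervals have length at least $\ell^{-N}$, so $\Delta\cap J$ has length at least $\ell^{-N-\sqrt N}/4$. This proves \eqref{sliver}.

Let $q<0$. Every $\Delta$ with $\mu(\Delta)>0$ contains a point $x\in[0,1)$ with $u(x)>0$. It falls under (a) or (b), with $w\in\W_n$ the longest admissible prefix of $x|N$. At most $2\ell^{N-n}$ intervals $\Delta$ meet $I_w$. So the bound \eqref{conv} holds for $\sum\mu(\Delta)^q$, up to a factor $\ell^{o(N)}$. In the other direction, an interval $\Delta$ containing a point $x\in K_\gamma$ has positive mass and lies in $B(x,\ell^{-N})$. By \eqref{Kg} there are $\ell^{N\bar h(\gamma)+o(N)}$ such intervals, and \eqref{balls} gives the lower bound $\tilde\tau(q)$. The lower bound $1-q$ and the case $q\ge0$ follow from the bounds on the density, as before.

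Finally, let $x\in\supp\mu$ and $x\in\Delta$. Then $\mu(\Delta)\le\mu(B(x,\ell^{-N}))$. If $x\in K$, case (a) applies with $w=x|N$. If $x\notin K$, the proof of theorem \ref{thlevel} shows that case (b) applies, with $w$ and $J$ independent of $N$. In both situations \eqref{sliver} shows that the two notions of local dimension agree at $x$.
\end{proof}

\section{Examples}

We now make particular choices of $\Lambda$ and $f$. By proposition \ref{grid}, each statement below holds with balls and also with $\ell$-adic intervals, for a suitable $\ell$.

\subsection{Prescribed sets of local dimensions}

Taking $f$ constant gives the following.

\begin{corollary}
For every non-empty compact set $\Lambda\subset(1,+\infty)$, there is a self-similar measure $\mu$ with $D_\mu=\{1\}\cup\Lambda$.
\end{corollary}

If $\Lambda=\{2\}\cup\{2+1/n:n\ge1\}$, then $D_\mu$ has infinitely many isolated points. If $\Lambda$ is a Cantor set, then $D_\mu$ has uncountably many components. In the examples of \cite{HL,T,Ha}, the number of components is finite.

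\subsection{Strictly convex spectra}

The next statement answers the question of Rutar recalled in the introduction.

\begin{corollary}
There is a self-similar measure whose singularity spectrum is not the maximum of a finite, or even countable, family of concave functions $\R\to\R\cup\{-\infty\}$.
\end{corollary}

\begin{proof}
Take $\Lambda=[2,3]$ and $f(\alpha)=\alpha^2/10$. This function is strictly convex. A concave function lying below $f$ on $[2,3]$ therefore agrees with $f$ at one point at most.
\end{proof}

\subsection{Infinitely many phase transitions}

A convex function has at most countably many points of non-differentiability. On a half-line $(-\infty,q_0]$ with $q_0<0$, self-similarity adds no further restriction.

\begin{corollary}\label{transitions}
Let $\Pi\subset(-\infty,0)$ be a finite or countable set with a largest element. There is a self-similar measure $\mu$ whose set of phase transitions is exactly $\Pi$. Moreover, for each $q\in\Pi$, the multifractal formalism fails at every $\alpha$ with $-(\tau_\mu)'_+(q)<\alpha<-(\tau_\mu)'_-(q)$.
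\end{corollary}

\begin{proof}
Enumerate $\Pi$ without repetition as $q_0,q_1,\dots$, with $q_0=\max\Pi$. Choose $\delta_j>0$ such that $\sum_j\delta_j(1+|q_j|)\le1$. For a set $X$ of indices, put
\[\alpha_X=1+\sum_{j\in X}\delta_j,\qquad h_X=1+\sum_{j\in X}\delta_jq_j,\]
so that $h_X-\alpha_Xq=1-q+\sum_{j\in X}\delta_j(q_j-q)$. The set $\Omega_0=\{(\alpha_X,h_X):0\in X\}$ is a compact subset of $(1,+\infty)\times(0,1)$. Let $\mu$ be the measure associated with $\Omega_0$ by the first remark after theorem \ref{thtau}.

Among all sets $X$, the quantity $h_X-\alpha_Xq$ is largest for $X=\{j:q_j>q\}$. This set either is empty or contains $0$. Hence
\[\tau_\mu(q)=1-q+\sum_j\delta_j\max(q_j-q,0).\]
Since $\sum\delta_j<\infty$, one-sided derivatives can be computed term by term. The derivative jumps by $\delta_j$ at $q_j$ and exists everywhere else.

Let $\alpha$ lie in the open interval attached to $q_j$. Then $\tau_\mu^*(\alpha)=\alpha q_j+\tau_\mu(q_j)$. The equality $h_X-\alpha_Xq_j=\tau_\mu(q_j)$ holds only for $X=\{i:q_i>q_j\}$ and $X=\{i:q_i\ge q_j\}$. The two corresponding numbers $\alpha_X$ are the endpoints of the interval, and $\tau_\mu^*(\alpha)$ lies between the two numbers $h_X$, so it is positive. It follows that either $E_\alpha(\mu)$ is empty, or $\dim E_\alpha(\mu)=f(\alpha)<\tau_\mu^*(\alpha)$.
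\end{proof}

For instance, there is a self-similar measure whose phase transitions are exactly the rational numbers $q\le-1$. Our method does not produce phase transitions accumulating at $0$, because it requires $\max f<1$.

\subsection{Prescribed $L^q$-spectra}

Let $m$ be any probability measure with support $[0,1]$ and finite $L^q$-spectrum. The function $\phi=\tau_m$ is convex and satisfies
\begin{equation}\label{nec}
\phi(0)=1,\qquad\phi(1)=0,\qquad\phi(sq)\le s\,\phi(q)\quad\text{for }q<0,\ s\ge1.
\end{equation}
The last property comes from the inequality $\sum y_i^s\le(\sum y_i)^s$ for positive $y_i$. Away from the origin, these conditions are essentially sufficient, even among self-similar measures. The following is an analogue of the theorem of Kucherenko and Quas \cite{KQ} on pressure functions.

\begin{corollary}
Let $\phi:\R\to\R$ be a convex function satisfying \eqref{nec}. Let $q_0<0$ be such that $\phi$ is not affine on $[q_0,0]$. Then there is a self-similar measure $\mu$ with $\tau_\mu=\phi$ on $(-\infty,q_0]$.
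\end{corollary}

\begin{proof}
For $q\le q_0$, write the left tangent to $\phi$ at $q$ as $y\mapsto h_q-\alpha_qy$. By convexity, $\alpha_q\ge\alpha_{q_0}$ and $h_q\le h_{q_0}$. Since $\phi$ is not affine on $[q_0,0]$,
\[\alpha_{q_0}>-\phi'_-(0)\ge1\qquad\text{and}\qquad h_{q_0}<\phi(0)=1.\]
The inequalities $h_q-2\alpha_qq\le\phi(2q)\le2\phi(q)=2h_q-2\alpha_qq$ give $h_q\ge0$. Evaluating the tangent at $-1$ then gives $\alpha_q\le\phi(-1)$. So the closure $\Omega_0$ of $\{(\alpha_q,h_q):q\le q_0\}$ is a compact subset of $(1,+\infty)\times[0,1)$.

The associated function $\tilde\tau$ equals $\phi$ on $(-\infty,q_0]$. By convexity and \eqref{nec}, $\phi(q)\ge1-q$ for $q\le0$. The result follows from theorem \ref{thtau}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} M.~Arbeiter and N.~Patzschke, Random self-similar multifractals, \emph{Math. Nachr.} 181 (1996), 5--42.
\bibitem{BS} S.~Barbieri and M.~Sablik, A generalization of the simulation theorem for semidirect products, arXiv:1608.00357.
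\bibitem{B} J.~Barral, Inverse problems in multifractal analysis, arXiv:1311.3895.
\bibitem{BT} A.~Batakis and B.~Testud, Multifractal analysis of inhomogeneous Bernoulli products, arXiv:1102.0142.
\bibitem{CM} R.~Cawley and R.~D.~Mauldin, Multifractal decompositions of Moran fractals, \emph{Adv. Math.} 92 (1992), 196--236.
\bibitem{F} D.-J.~Feng, The limited Rademacher functions and Bernoulli convolutions associated with Pisot numbers, \emph{Adv. Math.} 195 (2005), 24--101.
\bibitem{FL} D.-J.~Feng and K.-S.~Lau, Multifractal formalism for self-similar measures with weak separation condition, \emph{J. Math. Pures Appl.} 92 (2009), 407--428.
\bibitem{Ha} K.~G.~Hare, Self-similar measures with unusual local dimension properties, arXiv:2201.12196.
\bibitem{HM} M.~Hochman and T.~Meyerovitch, A characterization of the entropies of multidimensional shifts of finite type, \emph{Ann. of Math.} 171 (2010), 2011--2038.
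\bibitem{HL} T.-Y.~Hu and K.-S.~Lau, Multifractal structure of convolution of the Cantor measure, \emph{Adv. in Appl. Math.} 27 (2001), 1--16.
\bibitem{Hu} J.~E.~Hutchinson, Fractals and self-similarity, \emph{Indiana Univ. Math. J.} 30 (1981), 713--747.
\bibitem{KQ} T.~Kucherenko and A.~Quas, Flexibility of the pressure function, arXiv:2108.00451.
\bibitem{LW} K.-S.~Lau and X.-Y.~Wang, Some exceptional phenomena in multifractal formalism: Part~I, \emph{Asian J. Math.} 9 (2005), 275--294.
\bibitem{OS} L.~Olsen and N.~Snigireva, Multifractal spectra of in-homogenous self-similar measures, \emph{Indiana Univ. Math. J.} 57 (2008), 1789--1844.
\bibitem{Ri} R.~Riedi, An improved multifractal formalism and self-similar measures, \emph{J. Math. Anal. Appl.} 189 (1995), 462--490.
\bibitem{Ro} R.~M.~Robinson, Undecidability and nonperiodicity for tilings of the plane, \emph{Invent. Math.} 12 (1971), 177--209.
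\bibitem{R} A.~Rutar, A multifractal decomposition for self-similar measures with exact overlaps, arXiv:2104.06997.
\bibitem{T} B.~Testud, Phase transitions for the multifractal analysis of self-similar measures, \emph{Nonlinearity} 19 (2006), 1201--1217.
\end{thebibliography}

\end{document}
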